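\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Riemann-Roch in infinite order]
{Riemann-Roch theorems for differential operators of infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
This note determines which classes in the $K$-theory of the cotangent bundle
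of a compact real analytic manifold are symbols of elliptic differential
operators of infinite order. It also finds the rate of growth at which such
operators stop behaving like those of finite order.

The index of an elliptic system of finite order is given by the theorem of
P.~Schapira and J.-P.~Schneiders \cite{SS}, together with the formula for the
Euler class proved by P.~Bressler, R.~Nest and B.~Tsygan \cite{BNT}. The
symbol in that formula is homogeneous, so its class is invariant under
$\xi\mapsto-\xi$. In particular the index vanishes in odd dimension.
The remaining classes are usually reached by giving up locality and passing
to pseudodifferential operators.

We show that locality can be kept. Operators of infinite order are morphisms
of sheaves, and {\em every} class is the symbol of such an operator, with index
given by the Riemann-Roch formula (Theorems \ref{thm:index} and
\ref{thm:all}). Symbols of growth $\exp(O(\log^2|\xi|))$ suffice. This is
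sharp: the class of any elliptic symbol of growth $\exp(o(\log^2|\xi|))$ is
invariant under $\xi\mapsto-\xi$, although the symbol need not have a principal
part (Theorem \ref{thm:slow}).

We reduce the existence theorem to writing $\sqrt{1+s}$, approximately, as a
quotient of two slowly growing entire functions. We reduce the sharpness to
a Harnack inequality for the zeros of a holomorphic family of entire functions.

Operators of infinite order are studied in \cite{SKK}, and their microlocal
invertibility in \cite{Ao}. The closest index theorems known to us are that of
\cite{AKK}, for certain ordinary differential operators of infinite order, and
that of \cite{PPV}, for pseudodifferential operators of infinite order on
$\bbR^n$. Three of our ingredients are classical. Polynomial approximation of
even symbols appears in \cite{At}. Approximating the square root by products
with zeros in geometric progression is the idea of \cite{N}. For a single
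entire function, the special role of the growth $\log^2r$ is well known
(cf.\ \cite{Ha}).

The scope of these results is narrower than that of \cite{BNT}. We do not
obtain the full analog of that work, which would be a Riemann-Roch theorem for
all perfect complexes over $\cD^\infty$. Specifically,
\begin{itemize}
\item we treat determined systems on a compact real analytic manifold, and not
general elliptic pairs;
\item Theorem \ref{thm:slow} applies to all entire symbols, but the index
formula is proved only for the two classes of operators defined in
\ref{subsec:classes}.
\end{itemize}

The paper is organized as follows.

Section \ref{section:finite} fixes the notation and derives the symmetry of
symbols in finite order.

Section \ref{section:infinite} reviews operators of infinite order and defines
ellipticity.

Section \ref{section:RR} states the three theorems and deduces their
corollaries.

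Sections \ref{section:index}, \ref{section:root} and \ref{section:zeros}
contain the proofs, in the order of the statements.

\section{Elliptic systems of finite order}\label{section:finite}
\subsection{Notations and conventions}
Throughout, $M$ is a compact connected real analytic manifold without boundary,
of dimension $n\geq1$, with a real analytic Riemannian metric. We denote by $X$
a complexification of $M$, which we shrink when necessary. Vector bundles on
$M$ are complex and real analytic, and are extended holomorphically to $X$.
Recall that every topological complex vector bundle on $M$ is isomorphic to
the image of a real analytic projector in a trivial bundle.

Let $\pi:T^*X\to X$ be the projection and $\|\cdot\|$ a Hermitian norm on
$T^*X$. We regard $T^*M$ and its unit sphere bundle $S^*M$ as subsets of
$T^*X$. Let $\Delta\geq0$ be the Laplacian on functions, acting componentwise
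on sections of trivial bundles, and put $L=\sqrt\Delta$. Principal symbols are
normalized so that $q=\sigma_2(\Delta)$ is the holomorphic extension of
$|\xi|^2$.

Let $K^0_c(T^*M)$ denote topological $K$-theory with compact supports. For
$\alpha\in K^0_c(T^*M)$ put
\[
\ind_t(\alpha)=\int_{T^*M}ch(\alpha)\smile\pi^*Td(TM\otimes\bbC)\ ,
\]
where $T^*M$ is oriented so that this is the topological index of \cite{AS}.
The antipodal map $\iota(x,\xi)=(x,-\xi)$ multiplies the orientation by
$(-1)^n$. Hence
\begin{equation}\label{eq:parity}
\ind_t(\iota^*\alpha)=(-1)^n\ind_t(\alpha)\ .
\end{equation}

\subsection{The symmetry of the symbol}\label{subsec:symmetry}
Let $\cM$ be a coherent $\cD_X$-module with a good filtration, whose
characteristic variety meets the conormal bundle $T^*_MX\cong T^*M$ only along
the zero section. The symbol $\sigma(\cM)$ then defines a class
$\alpha\in K^0_c(T^*M)$. By \cite{SS} and \cite{BNT}, the Euler characteristic
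of the elliptic pair $(\cM,\bbC_M)$ equals $\ind_t(\alpha)$, up to a sign which
depends on conventions.

Since $\sigma(\cM)$ comes from a graded module, it is isomorphic to its
pull-back under $\iota$. Thus $\iota^*\alpha=\alpha$, and by \eqref{eq:parity}
the Euler characteristic is zero if $n$ is odd. For a single elliptic operator
this vanishing is in \cite{AS}, Part III.

\section{Operators of infinite order}\label{section:infinite}
\subsection{Review of local operators}
The sheaf $\cD^\infty_X$ of differential operators of infinite order is the
sheaf of continuous $\bbC$-linear endomorphisms of the sheaf $\cO_X$. In
coordinates its sections are the sums $\sum a_\alpha(x)\partial^\alpha$ whose
total symbol is entire of exponential type zero in $\xi$, locally uniformly
in $x$. They act on the sheaves $\cA$ of real analytic functions and $\cB$ of
hyperfunctions on $M$ (see \cite{SKK}).

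Suppose that $f(s)=\sum a_ks^k$ is entire and
\begin{equation}\label{eq:typezero}
\log^+|f(s)|=o(|s|^{1/2})\ .
\end{equation}
Then $(|a_k|(2k)!)^{1/k}\to0$. For open sets $U'\Subset U\subset X$ and
$u\in\cO_X(U)$, Cauchy's inequalities give
$\sup_{U'}|\Delta^ku|\leq C^k(2k)!\sup_U|u|$. Therefore
$f(\Delta)=\sum a_k\Delta^k$ is a section of $\cD^\infty_X$.

Let $(\varphi_k)$ be an orthonormal basis of $L^2(M)$ with
$L\varphi_k=\ell_k\varphi_k$. For $\epsilon\in\bbR$ put
\[
H_\epsilon=\left\{\sum u_k\varphi_k\ \Big\vert\
\sum e^{2\epsilon\ell_k}|u_k|^2<\infty\right\}\ .
\]
By \cite{Se} and duality,
\begin{equation}\label{eq:scale}
\cA(M)=\bigcup_{\epsilon>0}H_\epsilon\ ,\qquad
\cB(M)=\bigcap_{\epsilon>0}H_{-\epsilon}\ .
\end{equation}
On these spaces $f(\Delta)$ coincides with the operator given by the spectral
theorem, because both are continuous and they agree on the $\varphi_k$.

\subsection{Entire symbols}
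Let $E$ and $F$ be vector bundles of the same rank $N$. An {\em entire symbol}
is a holomorphic section $p$ of $\pi^*\Hom(E,F)$ over $T^*X$. Put
\[
m_p(r)=\sup\left\{\log^+\|p(x,\xi)\|\ \big\vert\ x\in X,\ \|\xi\|\leq r
\right\}\ .
\]
Conditions on $m_p$ are understood to hold after shrinking $X$.

We say that $p$ is {\em elliptic on} an open $\bbR_{>0}$-conic set
$\Gamma\subset T^*X\setminus0$ if, for some $R$, it is invertible at all points
of
\[
\Gamma_R=\Gamma\cap\{\|\xi\|>R\}\ .
\]
We say that $p$ is {\em elliptic} if this holds for some $\Gamma$ containing
$T^*M\setminus0$. In that case the restriction of $p$ to $T^*M$ defines a class
$[p]\in K^0_c(T^*M)$. This class depends only on the homotopy class of the
isomorphism which $p$ induces over any one sphere bundle of large radius.

\subsection{Two classes of elliptic operators}\label{subsec:classes}
From now on an {\em elliptic operator with symbol $p$} is an operator $P$ of
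one of the following two kinds.

\subsubsection*{(I) Operators built from the Laplacian}
Here $M$ is arbitrary, $E$ is trivial, and
\[
P=\sum_{j=1}^kD_j\circ f_j(\Delta)\ ,\qquad
p=\sum_{j=1}^k\sigma_{m_j}(D_j)\,f_j(q)\ .
\]
Each $D_j$ is a differential operator from $E$ to $F$ of order at most $m_j$
with analytic coefficients, and each $f_j$ satisfies \eqref{eq:typezero}. The
symbol is attached to the presentation of $P$. We require that $p$ be elliptic
and that
\begin{equation}\label{eq:elliptic}
\|p(x,\xi)^{-1}\|\cdot\sum_j\|\xi\|^{m_j}|f_j(q(x,\xi))|\leq C
\quad\text{on }\Gamma_R\ .
\end{equation}

\subsubsection*{(II) Operators of constant strength on a torus}
Here $M=\bbR^n/2\pi\bbZ^n$, the operator $P$ is any $N\times N$ matrix of
sections of $\cD^\infty_X$, and
$p(x,\xi)=e^{-i\langle x,\xi\rangle}Pe^{i\langle x,\xi\rangle}$ is its total
symbol. We require that $p$ be elliptic and that
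\[
c(x,\xi)=p(x,\xi)\,p(0,\xi)^{-1}
\]
and $c^{-1}$ be bounded on
$\{|\im x|<a,\ |\im\xi|<a|\re\xi|,\ \|\xi\|>R\}$ for some $a,R>0$.

\section{Riemann-Roch type theorems}\label{section:RR}
\subsection{The index formula}

\begin{thm}\label{thm:index}
Let $P$ be an elliptic operator with symbol $p$. Then
$P:\cA(M;E)\to\cA(M;F)$ has finite dimensional kernel and cokernel. They map
isomorphically onto the kernel and cokernel of $P$ on hyperfunctions, and
\[
\ind P=\int_{T^*M}ch([p])\smile\pi^*Td(TM\otimes\bbC)\ .
\]
\end{thm}

Sheaves of real analytic sections have no higher cohomology. Hence $\ind P$ is
the Euler characteristic of $M$ with coefficients in the complex of sheaves
$\cO_X(E)\to\cO_X(F)$, as for an elliptic pair.

\subsection{The classes which occur}
The next two theorems are the main results of this note.

\begin{thm}\label{thm:all}
Let $E$ be trivial and let $\sigma:\pi^*E\to\pi^*F$ be a continuous isomorphism
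over $S^*M$. There is an elliptic operator from $E$ to $F$ whose symbol $p$
satisfies
\[
m_p(r)=O(\log^2r)
\]
and restricts, on every large sphere bundle, to an isomorphism homotopic to
$\sigma$. In particular every element of $K^0_c(T^*M)$ is the class of the
symbol of such an operator.
\end{thm}

\begin{thm}\label{thm:slow}
Let $p$ be an entire symbol which is elliptic on $\Gamma$ and satisfies
\[
m_p(r)=o(\log^2r)\ .
\]
Let $K\subset\Gamma$ be compact. Then, for all $T\geq0$ outside a set of
density zero, $p(x,\lambda\xi)$ is invertible for every $(x,\xi)\in K$ and
every $\lambda\in\bbC$ with $|\lambda|=e^T$. If $p$ is elliptic, then
$\iota^*[p]=[p]$.
\end{thm}

Here a set $Z\subset[0,\infty)$ has {\em density zero} if the measure of
$Z\cap[0,S]$ is $o(S)$. The proofs of the three theorems are given in the
following sections. We first draw some consequences.

\subsection{Corollaries}

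\begin{cor}
The subgroup of $K^0_c(T^*M)$ generated by the classes of elliptic symbols with
$m_p(r)=o(\log^2r)$ and the subgroup generated by the classes of elliptic
polynomial symbols coincide after inverting $2$. Both then equal the
$\iota$-invariant part.
\end{cor}

\begin{proof}
Both subgroups consist of invariant classes by Theorem \ref{thm:slow}.
Conversely, if $\iota^*\alpha=\alpha$, then $2\alpha$ is the class of an
elliptic polynomial symbol by Lemma \ref{lemma:polynomial} below.
\end{proof}

\begin{cor}\label{cor:odd}
Suppose that $n$ is odd.
\begin{enumerate}
\item Every integer is the index of an elliptic operator on $M$ with
$m_p(r)=O(\log^2r)$.
\item Every elliptic operator on $M$ with $m_p(r)=o(\log^2r)$ has index zero.
\end{enumerate}
\end{cor}

\begin{proof}
The Bott class of a small ball in $T^*M$ has topological index $\pm1$, so
$\ind_t$ maps onto $\bbZ$. Theorems \ref{thm:all} and \ref{thm:index} now give
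(1). Theorems \ref{thm:slow} and \ref{thm:index} and the identity
\eqref{eq:parity} give (2).
\end{proof}

In view of \ref{subsec:symmetry}, Corollary \ref{cor:odd} shows that the index
formula of \cite{SS} and \cite{BNT} cannot be extended to $\cD^\infty_X$ with
a homogeneous coherent sheaf in the role of the symbol.

\section{Reduction to pseudodifferential operators}\label{section:index}
In this section we factor an elliptic operator into a pseudodifferential
operator of order zero and an automorphism, and prove Theorem \ref{thm:index}.

\subsection{Review of three known results}\label{subsec:known}
We use the following facts.

(a) Suppose that $b\in C^\infty[0,\infty)$ satisfies
$|b^{(k)}(t)|\leq C_k(1+t)^{m-k}$ for all $k$. Then $b(L)$ is a
pseudodifferential operator of class $\Psi^m_{1,0}$ with principal symbol
$b(|\xi|)$ (\cite{T}, Chapter XII).

(b) Suppose that the principal symbol of $Q\in\Psi^0_{1,0}$ has a bounded
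inverse for large $|\xi|$. Then $Q$ is Fredholm on $L^2$, and its index is the
topological index of the restriction of the symbol to a large sphere bundle.
This is the theorem of \cite{AS}; for non-homogeneous symbols see \cite{Ho},
Section 19.2.

(c) For small $\epsilon>0$ and all real $s$, the operator $e^{-\epsilon L}$ is
an isomorphism from the Sobolev space $H^s(M)$ onto the space of holomorphic
functions on the Grauert tube $M_\epsilon$ with boundary values in
$H^{s+(n-1)/4}(\partial M_\epsilon)$. This is the theorem of Boutet de Monvel
\cite{BdM}; a proof is given in \cite{Le}.

\subsection{Tame operators}
Call a bounded operator $B:H_0^N\to H_0^{N'}$ {\em tame} if
\[
B_z=e^{zL}Be^{-zL}
\]
is bounded for $z=\pm\epsilon_0$, for some $\epsilon_0>0$. Apply the three
lines theorem to the matrix elements of $B_z$ between finite sums of
eigenfunctions. It shows that $B_z$ is uniformly bounded and holomorphic for
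$|\re z|<\epsilon_0$. In particular $B_z$ is norm continuous there. Tame
operators are closed under sums and products, and bounded functions of $L$
are tame.

\begin{lemma}\label{lemma:tame}
If $D$ is a matrix of differential operators of order at most $m$ with analytic
coefficients, then $D(1+\Delta)^{-m/2}$ is tame.
\end{lemma}

\begin{proof}
The target space in (c) consists of the holomorphic functions in
$H^{s+(n+1)/4}(M_\epsilon)$. For small $\epsilon$ the coefficients of $D$ are
holomorphic near the closure of $M_\epsilon$. Hence
$e^{\epsilon L}De^{-\epsilon L}$ is bounded from $H^{s+m}(M)$ to $H^s(M)$ for
every $s$. The same holds for the formal adjoint $D^*$. Taking $s=0$ for $D$
gives the required bound at $z=\epsilon$. Taking $s=-m$ for $D^*$ and passing
to adjoints gives the bound at $z=-\epsilon$.
\end{proof}

Write $F$ as the image of an analytic projector $\Pi$ in the trivial bundle of
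rank $N'$. By Lemma \ref{lemma:tame}, $\Pi$ is tame.

\begin{prop}\label{prop:tame}
Let $Q:H_0^N\to\Pi H_0^{N'}$ be tame and Fredholm. Then the inclusions
$\cA(M)\subset L^2(M)\subset\cB(M)$ induce isomorphisms on the kernels and on
the cokernels of $Q$.
\end{prop}

\begin{proof}
The idempotents $\Pi_\epsilon$ are norm continuous in $\epsilon$. So, for small
$|\epsilon|$, the operator $\Pi$ maps the image of $\Pi_\epsilon$
isomorphically onto the image of $\Pi$. The operator
\[
Q:H^N_\epsilon\to\Pi H^{N'}_\epsilon
\]
is therefore equivalent to $\Pi Q_\epsilon:H_0^N\to\Pi H_0^{N'}$, which is norm
continuous in $\epsilon$. Hence it is Fredholm, with constant index, for
$|\epsilon|\leq\epsilon_1$ and some $\epsilon_1>0$.

For $\epsilon>\epsilon'$ the inclusion $H_\epsilon\subset H_{\epsilon'}$ is
injective on kernels. It is surjective on cokernels, because it has dense image
and the cokernels are finite dimensional. The indices are equal, so both maps
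are bijective. Taking the union over $\epsilon>0$ in \eqref{eq:scale} proves
the statement for $\cA(M)$, and it is clear that the kernel on $\cB(M)$ is the
same.

Choose a finite dimensional complement $V\subset\Pi H^{N'}_{\epsilon_1}$ of the
image of $Q$. The kernel lies in $H^N_{\epsilon_1}$, so orthogonality to it
makes sense in $H^N_\epsilon$ for all $|\epsilon|\leq\epsilon_1$. Each
$v\in\Pi H^{N'}_\epsilon$ can be written uniquely as $Qu+v'$, with $v'\in V$
and $u\in H^N_\epsilon$ orthogonal to the kernel. If $v$ is a hyperfunction,
uniqueness shows that $u$ does not depend on $\epsilon<0$. Thus $u$ is a
hyperfunction, and $V$ is also a complement of the image on $\cB(M)$.
\end{proof}

\subsection{A lower bound in a sector}

\begin{lemma}\label{lemma:lower}
Let $f$ be entire, with $\log|f(t)|\leq\mu(|t|)$ for an increasing function
$\mu(r)=o(r)$. Suppose that $|f(t_0)|\geq c>0$ and that $f$ has no zeros in
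$\{|\arg t|<\theta,\ |t|>R\}$, where $0<\theta<\pi/2$. Then $\log|f(r)|=o(r)$
as $r\to+\infty$, at a rate which depends only on $\mu,t_0,c,\theta,R$.
\end{lemma}

\begin{proof}
Put $v(z)=r^{-1}\log|f(rz)|$ and $\rho=\min(\frac12,\sin\theta)$, and let
$\delta>0$. For large $r$ we have $|t_0/r|\leq1$ and $v(t_0/r)\geq-\delta$.
Moreover $v\leq\delta$ on $|z|\leq4$, and $v$ is harmonic on the disc
$|z-1|<\rho$.

The function $\delta-v$ is nonnegative and superharmonic on the disc of radius
$3$ about $t_0/r$. Its integral over that disc is therefore at most
$18\pi\delta$. That disc contains $|z-1|<\rho$, so the mean value property
gives $0\leq\delta-v(1)\leq18\delta/\rho^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:index}}
In both cases we write $P=QW$. Here $W$ is an automorphism of $\cA(M)^N$ and of
$\cB(M)^N$, and $Q$ is a tame elliptic operator in $\Psi^0_{1,0}$ of index
$\ind_t[p]$. Proposition \ref{prop:tame} then finishes the proof.

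\subsubsection*{Operators of kind (I)}
Fix $(x_0,\xi_0)\in S^*M$ and a basis of $F_{x_0}$. The entire function
$\det p(x_0,t\xi_0)$ is of exponential type zero. It has no zeros in a
truncated sector $S=\{|\arg t|<\theta,\ |t|>R_1\}$ with $R_1\geq2$. Let $w(t)$
be a holomorphic $N$-th root of it on $S$.

By \eqref{eq:elliptic} and the obvious upper bound for $\|p\|$, the function
$|w(t)|$ is comparable on $S$ to $\sum_j|t|^{m_j}|f_j(t^2)|$. Hence the
functions
\[
b_j(t)=(1+t^2)^{m_j/2}f_j(t^2)/w(t)
\]
are bounded and holomorphic on $S$.

Extend $w$ from $[2R_1,\infty)$ to a smooth nowhere vanishing function on
$[0,\infty)$, and define $b_j$ there by the same formula. By Cauchy's
inequalities the $b_j$ satisfy the hypothesis of \ref{subsec:known}(a) with
$m=0$. We have $P=QW$ with
\[
W=w(L)\ ,\qquad Q=\sum_jD_j(1+\Delta)^{-m_j/2}\,b_j(L)\ .
\]

Lemma \ref{lemma:lower} gives $\log|w(t)|=o(t)$. By \eqref{eq:scale}, $W$ is an
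automorphism of $\cA(M)^N$ and of $\cB(M)^N$. The operator $Q$ is tame by Lemma
\ref{lemma:tame}. It lies in $\Psi^0_{1,0}$ and has principal symbol
$p(x,\xi)/w(|\xi|)$, whose inverse is bounded for large $|\xi|$. On a sphere
bundle $w(|\xi|)$ is a nonzero constant, so $\ind Q=\ind_t[p]$ by
\ref{subsec:known}(b).

\subsubsection*{Operators of kind (II)}
Let $W$ be the Fourier multiplier which acts on the mode $k\in\bbZ^n$ by
$p(0,k)$ if $|k|>2R$, and by the identity otherwise. Apply Lemma
\ref{lemma:lower} to the functions $\det p(0,t\xi)$, uniformly in the real unit
vector $\xi$. Together with Cramer's rule this gives
$\log^+\|p(0,k)^{\pm1}\|=o(|k|)$. So $W$ is an automorphism of both spaces.

The operator $Q=PW^{-1}$ multiplies the mode $k$ by $c(x,k)$ for $|k|>2R$. By
Cauchy's inequalities $c$ is a symbol of class $S^0_{1,0}$ for large $|\xi|$.
Thus $Q$ is an elliptic element of $\Psi^0_{1,0}$ with principal symbol $c$.

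Since $c$ is bounded for $|\im x|<a$, the matrix element of $Q$ between the
modes $k$ and $k+j$ is $O(e^{-a'|j|})$ for some $a'>0$, uniformly in $k$.
Conjugation by $e^{\pm\epsilon L}$ multiplies this element by at most
$e^{\epsilon|j|}$. By Schur's test $Q$ is tame.

Finally $[c]=[p]-[p(0,\cdot)]$. The last class is pulled back from $\bbR^n$, so
its Chern character has no component of degree $2n$. The Todd class of the
torus is $1$, and therefore $\ind Q=\ind_t[p]$. \qed

\section{The square root as a quotient of entire functions}
\label{section:root}
In this section we prove Theorem \ref{thm:all}.

\subsection{Two infinite products}
For $\eta>0$ put
\[
g(s)=\prod_{k\geq1}\left(1+se^{-2k\eta}\right)\ ,\qquad
h(s)=\prod_{k\geq1}\left(1+se^{-(2k-1)\eta}\right)\ .
\]

\begin{lemma}\label{lemma:root}
The functions $g$ and $h$ are entire, and $\log^+|g(s)|$ and $\log^+|h(s)|$ are
$O(\log^2|s|)$. For $\re s\geq0$ neither function vanishes, and
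\[
h(s)/g(s)=e^{\epsilon(s)}\sqrt{1+s}\qquad\text{with }|\epsilon(s)|\leq\eta\ .
\]
\end{lemma}

\begin{proof}
For $|s|\leq r$ both logarithms are at most
\[
\sum_{k\geq1}\log(1+re^{-k\eta})\leq
\frac1\eta\int_0^\infty\log(1+re^{-u})\,du=O(\log^2r)\ .
\]
Suppose that $\re s\geq0$. Put $l(u)=\log(1+se^{-u})$, using the principal
branch, and take logarithms of $g$ and $h$ factor by factor. Then
\[
\log(1+s)-2\log\frac{h(s)}{g(s)}=
\sum_{k\geq1}\bigl(l((2k-2)\eta)-2l((2k-1)\eta)+l(2k\eta)\bigr)\ .
\]
The $k$-th second difference has modulus at most $\eta$ times the integral of
$|l''|$ over $[(2k-2)\eta,2k\eta]$. With $z=se^{-u}$ we have $l''=z/(1+z)^2$
and $|1+z|^2\geq1+|z|^2$. Hence
\[
\int_0^\infty|l''(u)|\,du\leq\int_0^\infty\frac{dt}{1+t^2}=\frac\pi2\ ,
\]
and $|\epsilon(s)|\leq\pi\eta/4$.
\end{proof}

\subsection{Polynomial approximation}
Every element of $K^0_c(T^*M)$ is represented by an isomorphism
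$\sigma:\pi^*E\to\pi^*F$ over $S^*M$. After adding a complement of $E$ to both
bundles we may assume that $E$ is trivial.

\begin{lemma}\label{lemma:polynomial}
For some $m\geq1$ there are differential operators $D_0$ and $D_1$ from $E$ to
$F$, of orders $2m$ and $2m-1$, with analytic coefficients and principal
symbols $a_0$ and $a_1$, such that $a_0+a_1$ is invertible on $S^*M$ and
homotopic to $\sigma$. Moreover $[\sigma]+\iota^*[\sigma]$ is the class of an
elliptic polynomial symbol.
\end{lemma}

\begin{proof}
Analytic functions on $M$ and symbols of analytic vector fields separate the
points of $S^*M$. The bundle $\Hom(E,F)$ is generated by finitely many analytic
sections. By the Stone-Weierstrass theorem, $\sigma$ is a uniform limit of
finite sums of products of such functions, symbols and sections.

Choose an approximation so close that the segment joining it to $\sigma$
consists of isomorphisms. Multiplying its terms by powers of $q$ does not
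change it on $S^*M$. In this way we make all the even terms of degree $2m$ and
all the odd terms of degree $2m-1$. Let $a_0$ and $a_1$ be their respective
sums. Replacing symbols of vector fields by the corresponding operators, and
$q$ by $\Delta$, gives $D_0$ and $D_1$.

For the last statement consider the polynomial symbol
\[
\begin{pmatrix}a_0&qa_1\\a_1&a_0\end{pmatrix}\ .
\]
On $S^*M$ it is conjugate to the direct sum of $a_0+a_1$ and
$a_0-a_1=\iota^*(a_0+a_1)$. Its determinant is homogeneous, so it is elliptic,
and its class is $[\sigma]+\iota^*[\sigma]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}
Put
\[
P=D_0\,g(\Delta)+D_1\,h(\Delta)\ ,\qquad p=a_0\,g(q)+a_1\,h(q)\ .
\]
By Lemma \ref{lemma:root}, $m_p(r)=O(\log^2r)$.

By compactness there are $\delta>0$ and a relatively compact neighborhood
$\Omega$ of $S^*M$ in the complex quadric $\{q=1\}$ with the following
property. For $\omega\in\Omega$ and $|\beta-1|\leq\delta$, the map
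$a_0(\omega)+\beta a_1(\omega)$ is invertible with uniformly bounded inverse.

The points $t\omega$ with $\omega\in\Omega$ and $|\arg t|<\pi/4$ form an open
conic neighborhood $\Gamma$ of $T^*M\setminus0$. On it
\[
p(t\omega)=t^{2m}g(t^2)\bigl(a_0(\omega)+\beta(t)a_1(\omega)\bigr)\ ,\qquad
\beta(t)=\frac{h(t^2)}{t\,g(t^2)}\ .
\]
Choose $\eta$ with $e^\eta-1<\delta$. Lemma \ref{lemma:root} then gives
$|\beta(t)-1|\leq\delta$ for large $|t|$. So $p$ is invertible on $\Gamma_R$
for large $R$, and $\|p^{-1}\|\leq C\,|t^{2m}g(t^2)|^{-1}$ there. Since
$t^{2m-1}h(t^2)=\beta(t)\,t^{2m}g(t^2)$, condition \eqref{eq:elliptic} holds.

On a large real sphere bundle $p$ is a positive multiple of $a_0+\beta a_1$
with $|\beta-1|\leq\delta$. This is homotopic to $a_0+a_1$, and hence to
$\sigma$. \qed

\begin{example}
On the circle put $D=-i\,d/dx$. For small $\eta$ the operator
\[
P=(e^{ix}+1)\,D^2g(D^2)+(e^{ix}-1)\,D\,h(D^2)
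\]
is elliptic. Its symbol is homotopic to $e^{ix}$ for $\xi>0$ and to $1$ for
$\xi<0$. Thus $P$ is a scalar ordinary differential operator of infinite order
with index $-1$.
\end{example}

\section{Zeros of slowly growing families}\label{section:zeros}
In this section we prove a statement about holomorphic families of entire
functions of one variable and reduce Theorem \ref{thm:slow} to it.

\subsection{A Harnack inequality for zeros}
An entire function of growth $\exp(o(\log^2r))$ has $o(\log r)$ zeros in the
disc of radius $r$. Most annuli are therefore free of zeros. The difficulty is
to find annuli which work for all members of a family at once.

\begin{prop}\label{prop:zeros}
Let $U\subset\bbC^d$ be a ball and let $\Phi$ be holomorphic on $U\times\bbC$,
with $\Phi(w,0)=1$. Suppose that
\begin{enumerate}
\item for some $\theta>0$, $\Phi(w,\lambda)\neq0$ whenever
$|\arg\lambda|\leq\theta$;
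\item $\mu(r)=\sup\{\log|\Phi(w,\lambda)|\ \vert\ w\in U,\ |\lambda|\leq r\}$
is finite and is $o(\log^2r)$.
\end{enumerate}
Let $K\subset U$ be compact. Let $Z$ be the set of $T\geq0$ such that
$\Phi(w,\lambda)=0$ for some $w\in K$ and some $\lambda$ with
$\bigl|\log|\lambda|-T\bigr|\leq1$. Then $Z$ has density zero.
\end{prop}

\begin{proof}
Let $\lambda_j(w)$ be the zeros of $\Phi(w,\cdot)$, listed with multiplicity.
Let $\nu(w,r)$ be the number of them of modulus at most $r$. Constants below do
not depend on $w$ or $T$.

{\em Step 1. Counting zeros.} Jensen's formula gives
$\nu(w,r)\log(\rho/r)\leq\mu(\rho)$ for $\rho>r$. Taking $\rho=1$ shows that
$|\lambda_j(w)|\geq e^{-\mu(1)}$. Taking $\rho=r^2$ gives the first of the
estimates
\begin{equation}\label{eq:count}
\nu(w,r)=o(\log r)\ ,\qquad\sum_j|\lambda_j(w)|^{-1/8}\leq C\ ,
\end{equation}
uniformly in $w$, and the second follows.

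The function $\Phi(w,\cdot)$ has order zero, so Hadamard's theorem gives
$\Phi(w,\lambda)=\prod_j(1-\lambda/\lambda_j(w))$. By (1), for $t>0$ we have
$|t-\lambda_j|\geq c\,(t+|\lambda_j|)\geq c\,t^{7/8}|\lambda_j|^{1/8}$. Hence
\begin{equation}\label{eq:logder}
\frac{\partial_\lambda\Phi}{\Phi}(w,t)=\sum_j\frac1{t-\lambda_j(w)}\ ,\qquad
\sum_j\frac1{|t-\lambda_j(w)|}\leq Ct^{-7/8}\ .
\end{equation}

{\em Step 2. A test function with positive real part.} On
$\bbC\setminus[0,\infty)$ put
\[
\psi(z)=\frac1{(-z)^{1/4}+(-z)^{-1/4}}\ ,
\]
using principal branches. Let $\gamma(z)=\min(|z|^{1/4},|z|^{-1/4})$. Both
terms of the denominator have argument in $(-\pi/4,\pi/4)$. It follows that
\begin{equation}\label{eq:psi}
\tfrac13\gamma(z)\leq\re\psi(z)\leq|\psi(z)|\leq2\gamma(z)\ .
\end{equation}
The function $\psi$ extends continuously to each side of the cut, and it tends
to zero at $0$ and at $\infty$. Cauchy's formula for a keyhole contour gives
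\[
\psi(z)=\int_0^\infty\frac{\kappa(t)\,dt}{t-z}\ ,\qquad
\kappa(t)=\frac{\psi(t+i0)-\psi(t-i0)}{2\pi i}\ ,\qquad
|\kappa(t)|\leq\gamma(t)\ .
\]

{\em Step 3. Comparison of the members of the family.} Let $r=e^T$. The
function $\gamma(t)t^{-7/8}$ is integrable on $(0,\infty)$. So
\eqref{eq:logder} allows us to exchange the sum and the integral in
\[
\sum_j\psi\bigl(\lambda_j(w)/r\bigr)=
\int_0^\infty\kappa(t)\,r\,\frac{\partial_\lambda\Phi}{\Phi}(w,rt)\,dt\ .
\]
By (1) the integrand is holomorphic in $w$, and it has an integrable majorant
independent of $w$. Hence the left hand side is holomorphic on $U$. By
\eqref{eq:psi}, its real part is a nonnegative harmonic function which lies
between $\frac13u(w,T)$ and $2u(w,T)$, where
\[
u(w,T)=\sum_j\exp\left(-\tfrac14\bigl|\log|\lambda_j(w)|-T\bigr|\right)\ .
\]
Let $w_0$ be the center of $U$. Harnack's inequality gives
\[
u(w,T)\leq C\,u(w_0,T)\qquad\text{for all }w\in K\text{ and all }T\ .
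\]

{\em Step 4. Conclusion.} If $T\in Z$, then $u(w,T)\geq e^{-1/4}$ for some
$w\in K$. Hence $u(w_0,T)\geq c>0$ on $Z$.

Now integrate $u(w_0,T)$ over $[0,S]$, term by term. Each zero contributes at
most $8$. A zero with $|\lambda_j|>e^{2S}$ contributes at most
$4(e^S/|\lambda_j|)^{1/4}\leq4|\lambda_j|^{-1/8}$. By \eqref{eq:count},
\[
\int_0^Su(w_0,T)\,dT\leq8\,\nu(w_0,e^{2S})+C=o(S)\ .
\]
So the closed set $Z\cap[0,S]$ has measure $o(S)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:slow}}
For $w=(x,\xi)$ write $\lambda w=(x,\lambda\xi)$. Cover $K$ by finitely many
compact sets $K_i\subset U_i$, where the $U_i$ are coordinate balls with
compact closure in $\Gamma$. Take them so small that $E$ and $F$ are trivial
near $\pi(\overline U_i)$.

The set $\Gamma$ is open and conic. So there are $\theta\in(0,\pi/2)$ and
$R_1>0$ such that $\lambda w\in\Gamma_R$ whenever $w\in\overline U_i$,
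$|\arg\lambda|\leq\theta$ and $|\lambda|\geq R_1$. The functions
\[
\Phi_i(w,\lambda)=\frac{\det p((\lambda+R_1)w)}{\det p(R_1w)}
\]
therefore satisfy condition (1) of Proposition \ref{prop:zeros}. They satisfy
(2) because $m_p(r)=o(\log^2r)$ and the denominators are bounded away from
zero. Let $Z_i$ be the resulting sets of density zero.

Suppose that $T$ is large and lies in none of the $Z_i$. If $|\lambda|=e^T$,
then $\bigl|\log|\lambda-R_1|-T\bigr|\leq1$. Hence $\det p(\lambda w)\neq0$ for
all $w\in K$. This proves the first assertion.

If $p$ is elliptic, take $K=S^*M$ and choose such a $T$. Then
\[
p(x,e^{T+i\phi}\xi)\ ,\qquad0\leq\phi\leq\pi\ ,
\]
is a homotopy of isomorphisms over $S^*M$ from $p(x,e^T\xi)$ to
$p(x,-e^T\xi)$. These represent $[p]$ and $\iota^*[p]$ respectively. \qed

\begin{thebibliography}{ABCD}
\bibitem[Ao]{Ao} T.~Aoki, {\em Invertibility for microdifferential operators of
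infinite order}, Publ. RIMS Kyoto Univ. {\bf 18} (1982).
\bibitem[AKK]{AKK} T.~Aoki, M.~Kashiwara and T.~Kawai, {\em On a class of
linear differential operators of infinite order with finite index}, Adv. Math.
{\bf 62} (1986), 155--168.
\bibitem[At]{At} M.F.~Atiyah, {\em Algebraic topology and elliptic operators},
Comm. Pure Appl. Math. {\bf 20} (1967), 237--249.
\bibitem[AS]{AS} M.F.~Atiyah and I.M.~Singer, {\em The index of elliptic
operators {\rm I} and {\rm III}}, Ann. of Math. {\bf 87} (1968), 484--530 and
546--604.
\bibitem[BdM]{BdM} L.~Boutet de Monvel, {\em Convergence dans le domaine
complexe des s\'eries de fonctions propres}, C. R. Acad. Sci. Paris {\bf 287}
(1978), A855--A856.
\bibitem[BNT]{BNT} P.~Bressler, R.~Nest and B.~Tsygan, {\em Riemann-Roch
theorems via deformation quantization}, arXiv preprint, 1997. See also Parts I
and II, Adv. Math. {\bf 167} (2002).
\bibitem[Ha]{Ha} W.K.~Hayman, {\em Slowly growing integral and subharmonic
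functions}, Comment. Math. Helv. {\bf 34} (1960), 75--84.
\bibitem[Ho]{Ho} L.~H\"ormander, {\em The analysis of linear partial
differential operators {\rm III}}, Springer-Verlag, 1985.
\bibitem[Le]{Le} G.~Lebeau, {\em A proof of a result of L.~Boutet de Monvel},
in Algebraic and analytic microlocal analysis, Springer, 2018.
\bibitem[N]{N} D.J.~Newman, {\em Rational approximation to $|x|$}, Michigan
Math. J. {\bf 11} (1964), 11--14.
\bibitem[PPV]{PPV} S.~Pilipovi\'c, B.~Prangoski and J.~Vindas, {\em Infinite
order $\Psi$DOs: composition with entire functions, new Shubin-Sobolev spaces,
and index theorem}, Anal. Math. Phys. {\bf 11} (2021).
\bibitem[SKK]{SKK} M.~Sato, T.~Kawai and M.~Kashiwara, {\em Microfunctions and
pseudo-differential equations}, Lecture Notes in Math. vol. 287,
Springer-Verlag, 1973, 265--529.
\bibitem[SS]{SS} P.~Schapira and J.-P.~Schneiders, {\em Index theorem for
elliptic pairs}, Ast\'erisque vol. 224, 1994.
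\bibitem[Se]{Se} R.T.~Seeley, {\em Eigenfunction expansions of analytic
functions}, Proc. Amer. Math. Soc. {\bf 21} (1969), 734--738.
\bibitem[T]{T} M.E.~Taylor, {\em Pseudodifferential operators}, Princeton
University Press, 1981.
\end{thebibliography}
\end{document}
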